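\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\xp}{x_{I\!\!P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bb}{\bar\beta}
\newcommand{\bp}{\bm p}
\newcommand{\bk}{\bm k}
\newcommand{\bs}{\bm\sigma}
\newcommand{\beps}{\bm\varepsilon}
\newcommand{\bd}{\bm\partial}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf Diffractive photoproduction of dijets with a gluon jet as\\[2mm]
a point-by-point probe of the off-diagonal gluon distribution}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the off-diagonal gluon distribution can be reconstructed from the
exclusive diffractive photoproduction of heavy quark dijets accompanied by a gluon
jet. We obtain the lowest order collinear amplitude in closed form, with its real
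part and its exact dependence on the asymmetry variable. When the gluon jet has much
smaller transverse momentum than the quark jets we invert the unpolarised cross
section explicitly. An algebraic formula gives the gluon distribution at every point
of the ERBL region. The inversion holds for a spinless target, and for the proton up
to terms bilinear in the helicity distributions. We also find that the off-diagonal
effects generate a large linear polarisation of the gluons in the pomeron, which is
absent in the diagonal approximation.
\end{abstract}

\section{Introduction}
\label{sec:1}

In perturbative QCD a photon dissociates diffractively by exchanging a colour singlet
pair of gluons with the proton. To produce a system of mass $M$ at the $\gamma p$
energy $\sqrt s$, the pair must supply the fraction
\begin{equation}
\xp=x-x'=M^2/s
\end{equation}
of the proton momentum. The amplitude therefore involves the off-diagonal (or
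generalised) gluon distribution $G(x,x')$, both in the DGLAP region $x'>0$ and in the
ERBL region $x'<0<x$, where the proton emits both gluons \cite{DIEHL}. The final state
fixes $\xp$, whereas $x$ is integrated over. The problem is to find an observable
from which the $x$ dependence can be recovered.

Golec-Biernat, Kwieci\'nski and Martin \cite{GKM} proposed exclusive dijet
photoproduction for this purpose. They computed the imaginary part of the amplitude
with an unintegrated off-diagonal gluon, stressed the role of the region $x'<0$, and
found that the off-diagonal effects can enhance the cross section several times. The
complete leading order collinear amplitude was later obtained by Braun and Ivanov
\cite{BI}, and their analysis has recently been extended in Refs.~\cite{CLSS,PSSW}.
These results also show the limitation of the process. The gluon coefficient function
is singular only at $x=0$ and $x'=0$, and at given $\xp$ the whole function $G$ enters
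through just two complex numbers. Infinitely many distributions give the same cross
section. The same difficulty is known in Compton scattering as the deconvolution
problem \cite{SHADOW}.

For quarks there are remedies. Double deeply virtual Compton scattering \cite{DDVCS}
and the quark exchange part of dijet electroproduction \cite{BI} have a pole which
moves through the ERBL region as the kinematics is varied. Photon--meson pairs give
additional sensitivity to $x$ \cite{QY}, although a recent analysis finds that they
do not lead to controlled pointwise uncertainties \cite{PIXEL}. For gluons less is
known. They enter Compton scattering only through loops, and in $\pi^0\gamma$
production their contribution violates collinear factorisation \cite{NSSW}. The work
closest to ours in aim concerns quarkonium pairs and $\eta_c\gamma$ pairs
\cite{SS,SID}. There the gluon coefficient functions do have moving poles in the ERBL
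region, which can be used to constrain models. No inversion was obtained, however, and
Ref.~\cite{SID} notes that the coefficient function apparently does not allow one.

Here we obtain such an inversion. We add one gluon jet to the process of
Ref.~\cite{GKM} and tag the flavour of the quark jets,
\begin{equation}
\label{eq:proc}
\gamma\,p\to(Q\overline Qg)\,p' .
\end{equation}
This final state has been studied extensively in the high energy (eikonal)
approximation \cite{WUST,BJW,MRW,BGSW}, and more recently in the ``2+1 jet''
configuration in which the gluon jet is the softest \cite{IMT,CAUCAL}. That
approximation does not resolve $x$ and $x'$. We keep both exactly. In the 2+1 jet
configuration we find that the amplitude has a pole at $x=\beta\xp$, where
$\beta=M^2_{Q\overline Q}/M^2$. Moreover, if the azimuthal modulations of the cross
section at $\beta$ and at $1-\beta$ are added with suitable weights, the principal
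value integral cancels. After the subtraction of one measurable term, what remains is
a constant multiple of
\[
G\bigl(x=\beta\xp,\;x'=-(1-\beta)\xp\bigr).
\]
The cross section fixes the constant as well. This is our main result,
Eqs.~(\ref{eq:Gamma})--(\ref{eq:main}). It needs no polarised beams, no meson wave
function and no model of the quark or gluon distributions.

The paper is arranged as follows. Section~\ref{sec:2} gives the three-jet amplitude.
In Section~\ref{sec:3} we introduce the method and apply it to two jets, which allows
a comparison with Refs.~\cite{GKM,BI}. The gluon and quark exchange contributions for
three jets are derived in Section~\ref{sec:4}, and the 2+1 jet cross section in
Section~\ref{sec:5}. We invert this cross section in Section~\ref{sec:6} and quantify
the off-diagonal effects in Section~\ref{sec:7}. Section~\ref{sec:8} contains our
conclusions. An independent check of the amplitude is given in the Appendix.

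\section{General form of the diffractive three-jet amplitude}
\label{sec:2}

We work at leading twist and at the lowest order, $\alpha\alpha_S^3$ in the cross
section. As in Ref.~\cite{GKM}, the proton receives no transverse momentum. The
produced quarks have mass $m$ and charge $e_Q$, and their flavour is not among the
partons of the target.

For forward scattering, angular momentum conservation removes all helicity flip
distributions. The helicity distributions change sign with the proton helicity, so
for an unpolarised proton they do not interfere with the unpolarised distributions.
They enter only bilinearly and, as in Refs.~\cite{GKM,BI}, we omit them. For a
spinless target they vanish.

Let $F^g(X,\xi)$ and $F^q(X,\xi)$ be the standard unpolarised matrix elements
\cite{DIEHL,BI}, with diagonal limits $Xg(X)$ and $q(X)$, and with
$\xp=2\xi/(1+\xi)$. At fixed $\xp$ we use the variable $y=x/\xp$ and write
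\begin{equation}
G(y)\equiv G\bigl(y\xp,(y-1)\xp\bigr)=\frac{F^g(\xi(2y-1),\xi)}{1+\xi}.
\end{equation}
This function is real, has bounded support and obeys $G(y)=G(1-y)$. The ERBL region
is $0<y<1$. We assume that $F^q$ and $dG/dy$ are H\"older continuous. This is the
usual condition for the existence of the dijet amplitude (see Ref.~\cite{PSSW} for
the continuity of the derivative under evolution). We define
\begin{equation}
\label{eq:hilbert}
\cG(\rho)=\int dy\,\frac{G(y)}{\rho-y-i0},\qquad
\cF=\xp\sum_q\int_{-1}^1 dX\,F^q\left[\frac1{\xi-X-i0}-\frac1{\xi+X-i0}\right].
\end{equation}
Then $\cG$ is continuously differentiable, and the symmetry of $G$ gives
\begin{equation}
\label{eq:cross}
\im\cG(\rho)=\pi G(\rho),\qquad \cG(1-\rho)=-\cG(\rho)^* .
\end{equation}

We label the quark, antiquark and gluon by $1,2,3$. They carry fractions $z_i$ of the
photon momentum and transverse momenta $\bp_i$, with $\sum z_i=1$ and
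$\sum\bp_i=0$. The relevant squared masses are
\begin{equation}
E\equiv M^2=\frac{\bp_1^2+m^2}{z_1}+\frac{\bp_2^2+m^2}{z_2}+\frac{\bp_3^2}{z_3},
\qquad E_a=\frac{\bp_a^2+m^2}{z_a(1-z_a)}\quad(a=1,2).
\end{equation}
Here $E_a$ refers to the $Q\overline Q$ pair before the gluon is emitted, with parton
$a$ as the spectator. The cross section is
\begin{equation}
\label{eq:dsig}
\frac{d\sigma}{dt}=\frac{1}{16\pi s^2}\,\overline{\sum}\,|\cM_g+\cM_q|^2\,
\frac{dz_1\,d^2\bp_1}{16\pi^3}\,\frac{dz_3\,d^2\bp_3}{16\pi^3}.
\end{equation}
For $C$-even exchange, and for arbitrary three-jet kinematics, we shall show that
\begin{align}
\cM_g&=\frac{g^2s}{2(N^2-1)}\sum_{a=1,2}\Bigl\{
(\bm D_a\chi_a)\cdot(\bd_a\psi_a)\;\cG(E_a/E)
\nonumber\\
&\hspace{3.3cm}-(\bm D_a\cdot\bm B_a)\;\cG(1)-(\bm B_a\cdot\bm D_a\ln E)\;\cG'(1)\Bigr\},
\label{eq:Mg}\\
\cM_q&=\frac{g^2s}{2N}\,\frac{\Psi}{z_3E}\;\cF ,
\label{eq:Mq}
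\end{align}
where $N=3$ and $g^2=4\pi\alpha_S$. The gradients $\bd_a=\partial/\partial\bp_a$ are
taken at fixed $z_i$ with $\bp_3=-\bp_1-\bp_2$, and
\begin{equation}
\bm D_1=C_F\bd_1+\frac{\bd_2}{2N},\qquad
\bm D_2=C_F\bd_2+\frac{\bd_1}{2N},\qquad
\bm B_a=\bd_a\Psi+\chi_a\,\bd_a\psi_a .
\end{equation}

The remaining quantities are ordinary light-front wave functions, which we write as
$2\times2$ matrices in the quark helicities \cite{BKS}. Let $\bm e$ and $\beps$ be the
real transverse polarisation vectors of the photon and of the final gluon. We put
$\bar z=1-z$, $g_\gamma=\sqrt{4\pi\alpha}\,e_Q$ and $g_3=g\,t^c/\sqrt{z_3}$. The
$Q\overline Q$ wave function of the photon is
\begin{equation}
\label{eq:psi}
\psi(z,\bp)=g_\gamma\,\frac{\bar z\,(\bs\cdot\bp)(\bs\cdot\bm e)
-z\,(\bs\cdot\bm e)(\bs\cdot\bp)-im\,\bs\cdot\bm e}{\bp^2+m^2},
\end{equation}
and $\psi_1=\psi(z_1,\bp_1)$, $\psi_2=\psi(\bar z_2,-\bp_2)$. The emission vertices
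and the instantaneous vertex are
\begin{align}
V_1&=-g_3\left[\frac{2\beps\cdot\bp_3}{z_3}
+\frac{(\bs\cdot\bp_1-im)\,\bs\cdot\beps}{\bar z_1}
-\frac{\bs\cdot\beps\,(\bs\cdot\bp_2-im)}{z_2}\right],\nonumber\\
V_2&=+g_3\left[\frac{2\beps\cdot\bp_3}{z_3}
-\frac{(\bs\cdot\bp_1-im)\,\bs\cdot\beps}{z_1}
+\frac{\bs\cdot\beps\,(\bs\cdot\bp_2-im)}{\bar z_2}\right],
\label{eq:V}\\
I&=g_\gamma g_3\left[\frac{(\bs\cdot\beps)(\bs\cdot\bm e)}{\bar z_2}
-\frac{(\bs\cdot\bm e)(\bs\cdot\beps)}{\bar z_1}\right].\nonumber
\end{align}
They give the $Q\overline Qg$ wave function of the photon and the final state emission
factors,
\begin{equation}
\label{eq:Psi}
\Psi=-\frac{\psi_1V_1+V_2\psi_2+I}{E},\qquad \chi_a=\frac{V_a}{E-E_a}.
\end{equation}
In all products $V_1$ and $\chi_1$ act from the right, and $V_2$ and $\chi_2$ from the
left.

The new feature of (\ref{eq:Mg}) is its first term. If $M_{23}$ is the mass of the
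antiquark--gluon pair, then $E-E_1=(M_{23}^2-m^2)/\bar z_1>0$. Hence $\cG(E_1/E)$
samples the gluon distribution at the \emph{negative} fraction
\begin{equation}
x'=-\frac{M_{23}^2-m^2}{\bar z_1\,s},
\end{equation}
which is fixed by the observed jets. The same holds with $1\leftrightarrow2$.

\section{Insight from the two-jet case}
\label{sec:3}

Let the photon move in the plus direction and the proton, of momentum $P$, in the
minus direction. At leading twist the exchanged gluons are on shell, transversely
polarised and collinear to $P$. In a colour singlet state they cannot merge into one
gluon and they obey abelian Ward identities, so we may choose their gauge freely. We
represent them by the plane wave \cite{COLEMAN}
\begin{equation}
A^{-}_c=\bm r\cdot\bm{\mathcal E}_c(\tau),\qquad A^+_c=0,\qquad\bm A_c=0,
\end{equation}
where $\tau$ is the light-front time of the photon, $\bm r$ is the transverse
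position and $\bm{\mathcal E}_c$ is the field strength. The Wilson line at $\bm r=0$
equals unity, and the definition of $G$ reads
\begin{equation}
\label{eq:corr}
\langle P'|{\cal E}^j_d(\tau')\,{\cal E}^i_c(\tau)|P\rangle=
\frac{\delta_{cd}\,\delta^{ij}\,(P^-)^2}{2(N^2-1)}\int dx\;G\;
e^{-ixP^-\tau-i(\xp-x)P^-\tau'} .
\end{equation}

In the gauge $A^+=0$ this field couples only to the colour charge density. It
conserves the $z_i$ and the helicities, creates no partons, and does not enter the
instantaneous vertices. Its entire effect is the potential
$g\,\bm U^c\cdot\bm{\mathcal E}_c$, where
\begin{equation}
\bm U^c=\sum_i T_i^c\,\bm r_i
\end{equation}
is the colour dipole moment of the partons. We normalise the light-front Hamiltonian
$H$ so that its free part is $\sum_i(\bp_i^2+m_i^2)/z_i$. A gluon with fraction $x$
then supplies the energy $\omega=xs=yE$, and second order perturbation theory with
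(\ref{eq:corr}) gives
\begin{equation}
\label{eq:master}
\cM_g=\frac{g^2sE}{2(N^2-1)}\int dy\;G(y)\;
\langle f|\,\bm U^c\cdot\frac1{H-\omega-i0}\,\bm U^c\,|\gamma\rangle .
\end{equation}
Here $|\gamma\rangle$ and $\langle f|$ are the photon and the outgoing eigenstates of
$H$. No high energy approximation has been made. For a dipole of fixed size $r$ and
constant $G$, Eq.~(\ref{eq:master}) gives the familiar
$\im\cM_g/s=\pi^2\alpha_Sr^2G/N$.

For two jets $\bm U^c$ acts as $iT^c_1\bd$, where $\bd=\partial/\partial\bp$. The
matrix element in (\ref{eq:master}) is $-C_F\,\bd\cdot[\bd\psi/(E-\omega)]$, with
$E=(\bp^2+m^2)/z\bar z$ and with the derivative taken at fixed $\omega$. Thus
\begin{equation}
\label{eq:dijet}
\cM_g^{Q\overline Q}=-\frac{g^2s}{4N}
\left[\bd^2\psi\;\cG(1)+(\bd\ln E)\cdot\bd\psi\;\cG'(1)\right].
\end{equation}
For the structures $\bp/(\bp^2+m^2)$ and $1/(\bp^2+m^2)$ in (\ref{eq:psi}), the square
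bracket equals, respectively,
\begin{equation}
-4\bp\,\frac{2m^2\,\cG(1)+\frac12(\bp^2-m^2)\,\cG'(1)}{(\bp^2+m^2)^3},\qquad
-4\,\frac{(m^2-\bp^2)\,\cG(1)+\bp^2\,\cG'(1)}{(\bp^2+m^2)^3}.
\end{equation}
These are the combinations $I^g_T$ and $I^g_L$ of Ref.~\cite{BI}. Their imaginary
parts are the combinations of $G$ and $\xp\,\partial G/\partial x$ found for the
impact factors $\phi_1$ and $\phi_2$ in Section 4 of Ref.~\cite{GKM}.

We can now see why two jets are not enough. The only intermediate state has the same
partons as the final state, so it is on shell only at $x'=0$. A pole elsewhere
requires a change of the invariant mass after the first gluon has been absorbed. The
emission of a third jet provides this change.

\section{Gluon and quark exchange contributions}
\label{sec:4}

We first derive (\ref{eq:Mg}). On a three-parton state we have
\[
\bm U^c=T_1^c(\bm r_1-\bm r_3)+T_2^c(\bm r_2-\bm r_3)+(T_1^c+T_2^c+T_3^c)\,\bm r_3 .
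\]
Each $\bm U^c$ in (\ref{eq:master}) stands next to a colour singlet, so the last term
drops out and $\bm U^c=i(T_1^c\bd_1+T_2^c\bd_2)$. On a two-parton state we may likewise
use either $iT_1^c\bd_1$ or $iT_2^c\bd_2$. We choose the one which refers to the
spectator, whose colour and momentum are unchanged by the emission. In the
$Q\overline Qg$ singlet $T_1^2=T_2^2=C_F$ and $(T_1+T_2)^2=N$, so that
$T_1\cdot T_2=1/(2N)$. Therefore $\sum_b(T_b\cdot T_a)\,\bd_b=\bm D_a$.

The bare photon is annihilated by $\bm U^c$, and so the photon vertex comes first in
time. The final gluon is emitted before, between or after the two exchanges. These
three cases arise from the component $\Psi$ of $|\gamma\rangle$, from the first order
term of the resolvent, and from the two-parton components $\chi_a$ of $\langle f|$.
The matrix element in (\ref{eq:master}) is then
$i^2({\cal T}_1+{\cal T}_2+{\cal T}_3)$, where
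\begin{align}
{\cal T}_1&=\sum_a\bm D_a\cdot\frac{\bd_a\Psi}{E-\omega},\nonumber\\
{\cal T}_2&=-\sum_a\bm D_a\cdot\frac{V_a\,\bd_a\psi_a}{(E-\omega)(E_a-\omega)},\\
{\cal T}_3&=\sum_a\chi_a\,\bm D_a\cdot\frac{\bd_a\psi_a}{E_a-\omega},\nonumber
\end{align}
and $\omega$ stands for $\omega+i0$. In ${\cal T}_3$ we have used
$\bm D_a=C_F\bd_a$ on functions of $\bp_a$ alone. Now we insert
\begin{equation}
\frac{V_a}{(E-\omega)(E_a-\omega)}=\frac{\chi_a}{E_a-\omega}-\frac{\chi_a}{E-\omega}
\end{equation}
in ${\cal T}_2$. The first part cancels ${\cal T}_3$, except when the derivative acts
on $\chi_a$. In particular the double pole at $\omega=E_a$ disappears. The second
part combines with ${\cal T}_1$, and we obtain
\begin{equation}
\label{eq:Tsum}
{\cal T}_1+{\cal T}_2+{\cal T}_3=\sum_a\left\{\bm D_a\cdot\frac{\bm B_a}{E-\omega}
-\frac{(\bm D_a\chi_a)\cdot(\bd_a\psi_a)}{E_a-\omega}\right\}.
\end{equation}
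Integration over $y$ gives (\ref{eq:Mg}). All the poles of (\ref{eq:Tsum}) lie on the
same side of the contour, so there is no pinch at this order.

Next we consider the exchange of light quarks. A colour singlet quark line must carry
at least two gluon vertices. At our order one of these gluons is the final gluon and
the other is attached to the heavy quark line. The photon couples either to the heavy
or to the light line.

In the first case the gluon of the wave function $\Psi$, which has spacelike
virtuality $z_3E$, undergoes deeply virtual Compton scattering on the proton. The
leading order Compton amplitude conserves $z_3$, $\bp_3$ and $\beps$. It follows from
the electromagnetic amplitude \cite{DIEHL} by the replacement
$4\pi\alpha e_q^2\to g^2/(2N)$, and equals $g^2\cF/(2N\xp)$. Multiplying by
$\Psi/z_3$, where $1/z_3$ comes from the normalisation of the gluon state, we obtain
(\ref{eq:Mq}).

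In the second case the light line couples to a photon and to two gluons in a colour
singlet. This is $C$-odd (valence) exchange. It is not included in (\ref{eq:dsig}),
and we show below that it is power suppressed in the region used for the inversion.

\section{The cross section for 2+1 jets}
\label{sec:5}

We now take the gluon jet to be much softer than the quark jets, while it still
carries a finite share of the diffractive mass. We write $z=z_1$, $\bp=\bp_1$,
$\bk=\bp_3$ and let
\begin{equation}
\bk=O(\eta),\qquad z_3=O(\eta^2),\qquad\eta\to0,
\end{equation}
at fixed $z$, $\bp$ and $m$. The gluon jet remains perturbative,
$|\bk|\gg\Lambda_{\rm QCD}$. Up to $O(\eta)$ the two moving poles coincide,
\begin{equation}
\frac{E_1}{E}=\frac{E_2}{E}=\beta,\qquad
\bb\equiv1-\beta=\frac{\bk^2}{z_3E}=\frac{\bk^2}{\bk^2+z_3E_1}.
\end{equation}
We introduce $\bm h=\partial\psi/\partial\bp$ and the reflection matrix
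$\Pi^{ij}=2k^ik^j/\bk^2-\delta^{ij}$. Then, with relative corrections $O(\eta)$, the
full amplitude is
\begin{equation}
\label{eq:Msoft}
\cM=-\frac{g^2sN}{N^2-1}\,\frac{g_3}{\bk^2}\;
\beps\cdot\Bigl[\,\bb A\,(1+\bb\,\Pi)+C(\beta)\,\Pi\,\Bigr]\bm h ,
\end{equation}
where
\begin{align}
A&=\cG'(1)+\frac{C_F}{N}\,\cF ,\label{eq:A}\\
C(\beta)&=\cG(\beta)+(1-2\beta)\Bigl[(1+2\beta\bb)\,\cG(1)-\beta\bb\,\cG'(1)\Bigr].
\label{eq:C}
\end{align}

To derive (\ref{eq:Msoft}) we expand (\ref{eq:psi}) and (\ref{eq:V}). We have
$\psi_2=\psi_1+\bk\cdot\bm h+O(\eta^2)$ and, up to terms $g_3\,O(\eta)$,
\[
V_1=-2g_3\,\beps\cdot\Bigl(\frac{\bk}{z_3}+\frac{\bp}{\bar z}\Bigr),\qquad
V_2=2g_3\,\beps\cdot\Bigl(\frac{\bk}{z_3}-\frac{\bp}{z}\Bigr),\qquad
I=g_3\,\beps\cdot\frac{\partial(E_1\psi)}{\partial\bp}.
\]
Since $\partial E_1/\partial\bp=2\bp/z\bar z$, the terms proportional to $\psi$ cancel
in (\ref{eq:Psi}). This leaves
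\begin{align}
\Psi&=-\frac{g_3}{E}\left[\frac{2(\beps\cdot\bk)(\bk\cdot\bm h)}{z_3}
+E_1\,\beps\cdot\bm h\right]=-g_3\,\beps\cdot(1+\bb\,\Pi)\,\bm h ,
\label{eq:Psisoft}\\
\chi_2&=-\chi_1=2g_3\,\frac{\beps\cdot\bk}{\bk^2},\qquad
\bd_1\psi_1=-\bd_2\psi_2=\bm h .
\end{align}
These expansions are of rational functions and may be differentiated term by term.
The derivative $\bm\nabla=\partial/\partial\bk$ is of order $1/\eta$ and dominates
over $\partial/\partial\bp$. Hence, when they act on $\Psi$, $\chi_a$, $\bm B_a$ or
$E$, we have $\bd_a\to-\bm\nabla$ and $\bm D_a\to-(N/2)\bm\nabla$. In particular
\[
\bm B_1=\bm B_2=\bm B=g_3\left[\bm\nabla(\bb\,\beps\cdot\Pi\bm h)
-\frac{2\,\beps\cdot\bk}{\bk^2}\,\bm h\right].
\]
The matrix $\Pi$ is a second harmonic in the azimuth of $\bk$, and
$\bk\cdot\bm\nabla\bb=2\beta\bb$. It follows that
\[
\bm\nabla^2(\bb\,\Pi)=-\frac{4\bb^2(1+2\beta)}{\bk^2}\,\Pi,\qquad
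\nabla^j\frac{k^i}{\bk^2}=-\frac{\Pi^{ij}}{\bk^2},\qquad
\bm\nabla\ln E=\frac{2\bb\,\bk}{\bk^2}.
\]
We also have $\bk\cdot\bm B=-g_3\,\beps\cdot[1+(1-2\beta\bb)\Pi]\bm h$. The sum over $a$ in
(\ref{eq:Mg}) thus becomes
\begin{equation}
-\frac{2Ng_3}{\bk^2}\,\beps\cdot\Bigl\{\Pi\,\cG(\beta)
+\bigl[2\bb^2(1+2\beta)-1\bigr]\Pi\,\cG(1)
+\bb\bigl[1+(1-2\beta\bb)\Pi\bigr]\cG'(1)\Bigr\}\bm h .
\end{equation}
The identities
\[
2\bb^2(1+2\beta)-1=(1-2\beta)(1+2\beta\bb),\qquad
\bb(1-2\beta\bb)=\bb^2-(1-2\beta)\beta\bb
\]
give the gluon part of (\ref{eq:Msoft}). Inserting (\ref{eq:Psisoft}) in
(\ref{eq:Mq}) gives the quark part.

It remains to estimate the $C$-odd diagrams. Apart from the common factor
$1/\sqrt{z_3}$, the amplitude (\ref{eq:Msoft}) is of order $\eta^{-2}$. The light quark
line now has three vertices. If the final gluon is attached at an end of the line,
one denominator is of order $\eta^2$. The adjacent numerator
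$\gamma\cdot(xP-p_3)\,\gamma\cdot\varepsilon\,u(P)$ is then of order $\eta$, because
$\varepsilon\cdot P=0$ and $\gamma\cdot P\,u(P)=0$. If the gluon is attached in the
middle, both propagators are hard, and the only large factor is the component
$\beps\cdot\bk/z_3$ of its polarisation vector. In both cases the diagram is at most of
order $\eta^{-1}$ and can be dropped.

We now square (\ref{eq:Msoft}). Since $\Pi^2=1$, the sum over $\beps$ turns the square
bracket into $S_0+S_2\Pi$, where
\begin{equation}
\label{eq:S}
S_0(\beta)=\bb^2|A|^2+\bigl|\bb^2A+C(\beta)\bigr|^2,\qquad
S_2(\beta)=2\bb\,\re\bigl[A^*\bigl(\bb^2A+C(\beta)\bigr)\bigr].
\end{equation}
From (\ref{eq:psi}), the average over the photon polarisation gives
\begin{equation}
\overline{{\rm tr}\,h^ih^{j\dagger}}=\frac{2g_\gamma^2}{(\bp^2+m^2)^2}
\left[(z^2+\bar z^2)\,\delta^{ij}+2\kappa\,\frac{p^ip^j}{\bp^2}\right],\qquad
\kappa=\frac{4z\bar z\,m^2\bp^2}{(\bp^2+m^2)^2}.
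\end{equation}
The colour sum is $(N^2-1)/2$, and at fixed $z$, $\bp$, $\bk$ we have
$|d\ln z_3|=d\ln\xp/\bb$. Thus (\ref{eq:dsig}) becomes
\begin{equation}
\label{eq:xsec}
\frac{\xp\,d\sigma}{d\xp\,dt\,dz\,d^2\bp\,d^2\bk}=
\frac{\alpha\alpha_S^3e_Q^2}{8\pi^3}\,\frac{N^2}{N^2-1}\;
\frac{(z^2+\bar z^2+\kappa)\,S_0(\beta)+\kappa\,S_2(\beta)\cos2\phi}
{\bb\;\bk^4\,(\bp^2+m^2)^2},
\end{equation}
where $\phi$ is the angle between $\bp$ and $\bk$.

The factors multiplying $S_0$ and $S_2$ are the known ones for
$\gamma g\to Q\overline Q$ with unpolarised and linearly polarised gluons
\cite{BBMP}. The ratio $S_2/S_0$ is therefore the degree of linear polarisation of the
gluon which produces the dijet. For $m\neq0$ the $\phi$ distribution determines $S_0$
and $S_2$ separately. At fixed $\xp$, the variable $\beta$ is scanned by changing the
dijet mass.

\section{The off-diagonal gluon distribution and its reconstruction}
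\label{sec:6}

Suppose that $S_0$ and $S_2$ are known for $0<\beta<1$ at one value of $\xp$. From
them we form
\begin{equation}
\label{eq:Gamma}
S_*=\lim_{\beta\to1}\frac{S_0(\beta)}{\bb^2},\qquad
\Gamma(\beta)=\frac{S_2(\beta)}{2\bb}+\frac{S_2(\bb)}{2\beta}-(\beta^2+\bb^2)\,S_* .
\end{equation}
Then
\begin{equation}
\label{eq:linear}
\Gamma(\beta)=2\pi\,(\im A)\;G(\beta),
\end{equation}
where $A$ does not depend on $\beta$. If $\Gamma(\frac12)\neq0$, the gluon distribution
in the whole ERBL region is
\begin{equation}
\label{eq:main}
\boxed{\;G\bigl(\beta\xp,-\bb\xp\bigr)=\pm\frac1\pi\,
\frac{\Gamma(\beta)}{\Gamma(\frac12)}\,
\sqrt{S_0(\tfrac12)-\tfrac12S_2(\tfrac12)-\tfrac3{16}S_*}\;}
\end{equation}
The sign is common to all $\beta$. It cannot be fixed by a cross section which is
quadratic in the distributions.

The derivation rests on two properties of (\ref{eq:C}). First, direct substitution
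gives $C(1)=C'(1)=0$. Hence $C=o(\bb)$, and (\ref{eq:S}) shows that $S_*=|A|^2$.
Second, the polynomial in (\ref{eq:C}) is odd under $\beta\leftrightarrow\bb$.
By (\ref{eq:cross}) the same is true of $\re\cG(\beta)$, and so
\begin{equation}
\label{eq:key}
C(\beta)+C(\bb)=2\pi i\,G(\beta).
\end{equation}
Now (\ref{eq:S}) can be rewritten as
\begin{equation}
\label{eq:obs}
\re\bigl[A^*C(\beta)\bigr]=\frac{S_2(\beta)}{2\bb}-\bb^2S_*,\qquad
|C(\beta)|^2=S_0(\beta)-\bb\,S_2(\beta)-\bb^2(1-\bb^2)\,S_* .
\end{equation}
Adding the first relation at $\beta$ and at $\bb$, and using (\ref{eq:key}), we obtain
(\ref{eq:linear}). At $\beta=\frac12$ Eq.~(\ref{eq:key}) gives
$C(\frac12)=i\pi G(\frac12)$. The second relation then shows that the square root in
(\ref{eq:main}) equals $\pi|G(\frac12)|$, which proves (\ref{eq:main}).

The quark distributions enter only through $A$ and have dropped out. The formula is
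also local, since it involves neither an integral nor a derivative of the data. If
the errors on $S_2$ and $S_*$ are at most $\delta_2$ and $\delta_*$, the error on
$\Gamma(\beta)$ is at most $\delta_2/(2\beta\bb)+\delta_*$. Away from the end points a
rapidly oscillating change of $G$ is thus as visible as a smooth one of the same size.

There is a second reconstruction, which also covers the case $\Gamma(\frac12)=0$.
From (\ref{eq:cross}) and (\ref{eq:C}) we have $\re C(\bb)=-\re C(\beta)$ and
\begin{equation}
\label{eq:ImC}
\im C(\beta)=\pi\bigl[G(\beta)+L(\beta)\bigr],\qquad
L(\beta)=(1-2\beta)\bigl[(1+2\beta\bb)\,G(1)-\beta\bb\,G'(1)\bigr].
\end{equation}
Since $L(\bb)=-L(\beta)$, it follows that
\begin{equation}
\label{eq:second}
\Delta(\beta)\equiv|C(\beta)|^2-|C(\bb)|^2=4\pi^2\,L(\beta)\,G(\beta).
\end{equation}
The left hand side is known from (\ref{eq:obs}). Using $G(0)=G(1)$ and $G'(0)=-G'(1)$
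we find $\Delta(0)=4\pi^2G(1)^2$ and $\Delta'(0)=-8\pi^2G(1)G'(1)$. Suppose only that
$G(1)\neq0$, that is, that the gluon distribution does not vanish at $x'=0$. Then $L$
is a nonzero polynomial which is known up to its sign. Equation (\ref{eq:second})
gives $G$ away from the zeros of $L$, and continuity gives it at those zeros. In
general both (\ref{eq:main}) and (\ref{eq:second}) apply, and their agreement is a
test of the leading order description.

The DGLAP region is constrained as well. Let $G(1)\neq0$ and $\re A\neq0$, and fix the
overall sign by $G(1)>0$. Then $\im A$ follows from (\ref{eq:linear}), and $\re A$
follows from $S_*$ up to a sign. For each choice of this sign, (\ref{eq:ImC}) and the
first relation in (\ref{eq:obs}) determine $C$ on $(0,1)$.

Suppose that two distributions have the same $C$. By (\ref{eq:C}) the difference
$\delta\cG$ equals a cubic polynomial on $(0,1)$. But $\delta\cG(\rho)$ is analytic for
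$\im\rho<0$ and continuous up to the real axis, so by Schwarz reflection it equals that
polynomial in the whole half plane. It also vanishes at infinity. Therefore
$\delta\cG=0$, and $\delta G=0$ for all $y$. Thus, apart from the overall sign,
\emph{at most two} gluon distributions on the full range of $x$ give the same cross
section, and they agree in the ERBL region. This last step uses analytic
continuation. It establishes uniqueness in the DGLAP region but, unlike
(\ref{eq:main}), it is not a stable reconstruction.

\section{Size of the off-diagonal effects}
\label{sec:7}

We begin with the diagonal approximation, in which $G$ is constant, $\cG=i\pi G$, and
the quarks are neglected. Then $A=0$ and
\begin{equation}
\label{eq:diag}
S_0=4\pi^2G^2\,\bb^4(1+2\beta)^2,\qquad S_2=0 .
\end{equation}
At fixed virtuality $\bk^2/\bb$, Eq.~(\ref{eq:xsec}) now reproduces the known shape
$\bb^2(1+2\beta)^2$ of the gluon distribution in the two-gluon pomeron
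\cite{WUST,MRW}. It is customary to allow for the off-diagonal effects by using the
value $G(1)$ at $x'=0$ in (\ref{eq:diag}), which only changes the normalisation.

To see what this prescription misses we use a model that can be evaluated in closed
form. For small $\xp$ and $xg(x)\propto x^{-\lambda}$ with $0<\lambda<1$, we take the
double distribution form \cite{RAD}
\begin{equation}
\label{eq:model}
G(y)=\frac{\xp\,g(\xp)}{B(\lambda+2,\lambda+2)}\int_0^1du\;
[u(1-u)]^{\lambda+1}\,|y-u|^{-\lambda},
\end{equation}
where $B$ is the Euler beta function. The profile is chosen so that $G(1)/\xp g(\xp)$
is the enhancement factor of Ref.~\cite{SGMR}. For $\rho>0$ the transform
(\ref{eq:hilbert}) of $|y|^{-\lambda}$ is
$\pi\rho^{-\lambda}[\,i+\tan(\pi\lambda/2)]$. The remaining integrals are beta
functions, and we find
\begin{equation}
\label{eq:modelvals}
\frac{\cG'(1)}{\pi G(1)}=-\lambda(\lambda+3)\Bigl[\,i+\tan\frac{\pi\lambda}2\Bigr],
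\qquad
\frac{G(\frac12)}{G(1)}=\frac{(\lambda+2)(\lambda+3)}{2^{\lambda+3}}\,
B\Bigl(\frac{1-\lambda}2,\lambda+2\Bigr).
\end{equation}
The logarithmic slope at $x'=0$ is $\lambda+3$ times that of the diagonal
distribution. This steepening is the effect which, in Ref.~\cite{GKM}, drives the
enhancement of the dijet cross section. Here it makes $A$ large, and with it the
interference term $S_2$ on which (\ref{eq:main}) relies.

Together with $C(0)=2\pi iG(1)$ and $C(\frac12)=i\pi G(\frac12)$,
Eq.~(\ref{eq:modelvals}) determines (\ref{eq:S}) at two values of $\beta$. For
$\lambda=0.2$ and gluon exchange alone we have $A/\pi G(1)=-0.208-0.640\,i$ and
$G(\frac12)/G(1)=1.31$, which gives
\begin{center}
\begin{tabular}{c|cc|cc}
 &\multicolumn{2}{c|}{$S_0/\pi^2G(1)^2$}&\multicolumn{2}{c}{$S_2/S_0$}\\
$\beta$&Eq.~(\ref{eq:diag})&off-diagonal&Eq.~(\ref{eq:diag})&off-diagonal\\ \hline
$\to0$&4&2.35&0&$-0.71$\\
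$1/2$&1&1.44&0&$-0.50$
\end{tabular}
\end{center}
Relative to the customary prescription, the cross section is multiplied by $0.59$ at
small $\beta$ and by $1.44$ at $\beta=\frac12$. No overall factor can reproduce this
change of shape. The gluon also acquires a linear polarisation of 50--70\%,
perpendicular to $\bk$. At $z=\frac12$ and $|\bp|=m$ the relative $\cos2\phi$
modulation in (\ref{eq:xsec}) is $S_2/3S_0$, or about $-20\%$, and for larger $\bp$ it
falls as $m^2/\bp^2$. Beauty jets are therefore the natural choice. These numbers
depend on the model (\ref{eq:model}) and on the neglect of $\cF$, whereas the results
of Section~\ref{sec:6} depend on neither.

\section{Conclusions}
\label{sec:8}

At leading order, exclusive dijet photoproduction measures two integrals of the
off-diagonal gluon distribution at each $\xp$. With one additional gluon jet it
measures the function itself. We have derived the three-jet amplitude,
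Eqs.~(\ref{eq:Mg}) and (\ref{eq:Mq}), and the 2+1 jet cross section (\ref{eq:xsec}).
The latter is inverted by (\ref{eq:main}), which gives $G(x,x')$ at every point of the
region $x'<0<x$ whose importance was pointed out in Ref.~\cite{GKM}. Under the
conditions of Section~\ref{sec:6}, the same cross section leaves at most a twofold
ambiguity in the DGLAP region.

These results hold at leading twist and at the lowest order in $\alpha_S$. The
inversion has corrections of relative order $|\bk|/|\bp|$ and, for the proton,
corrections bilinear in the helicity distributions. We have not proved factorisation
beyond this order, nor estimated event rates. At higher orders, unresolved soft
radiation will change the normalisation and will itself contribute to the $\cos2\phi$
modulation \cite{HXYZ}. It must be included before (\ref{eq:main}) is applied to data.

\section*{Appendix}

Here we check the gluon part of (\ref{eq:Msoft}) by an independent method. In the
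limit of Section~\ref{sec:5} the final gluon is collinear to the two exchanged gluons.
The $y$ dependence must therefore follow from the triple collinear splitting
amplitudes.

We write the square bracket of (\ref{eq:Msoft}) as $a+b\,\Pi$, set $\cF=0$, and
symmetrise the integrands under $y\leftrightarrow\bar y=1-y$. Using
$(\beta-y)(\beta-\bar y)=y\bar y-\beta\bb$, we find that $a$ and $C$ have the kernels
\[
K_a=-\bb\,\frac{y^2+\bar y^2}{(y\bar y)^2},\qquad
K_C=\frac{(\beta\bb)^2}{(y\bar y)^2}\left[\frac1{\beta-y}+\frac1{\beta-\bar y}\right].
\]
Since $b=\bb a+C$, our result implies
\begin{equation}
\label{eq:ratio}
\frac{K_b}{K_a}=\bb-\frac{\beta^2\bb}{y^2+\bar y^2}
\left[\frac1{\beta-y}+\frac1{\beta-\bar y}\right].
\end{equation}
For a given helicity of the final gluon, $a$ and $b$ correspond to the two helicities
of the gluon which enters $\gamma g\to Q\overline Q$.

The colour singlet projection and the dual Ward identity leave only the colour
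ordering in which the final gluon lies between the two exchanged ones. In this
Appendix we label the gluons $1,2,3$ in that order. Their momentum fractions are
$\zeta_1=y/\beta$, $\zeta_2=-\bb/\beta$ and $\zeta_3=\bar y/\beta$, and gluons 1 and 3
have opposite helicities. The required amplitudes are (Ref.~\cite{BGKM},
Section 4.2.2)
\begin{align*}
{\rm split}(1^-2^+3^+\to P^-)&=
\frac{\zeta_1^2}{\sqrt{\zeta_1\zeta_3}\,\langle12\rangle\langle23\rangle},\\
{\rm split}(1^-2^+3^+\to P^+)&=
\frac{\langle12\rangle\,\zeta_2^2}
{\sqrt{\zeta_1\zeta_2\zeta_3}\;s_{12}\,(\zeta_1+\zeta_2)\,d}
+\frac{\bigl(\langle12\rangle\sqrt{\zeta_2}+\langle13\rangle\sqrt{\zeta_3}\bigr)^3}
{s_{123}\,\langle12\rangle\langle23\rangle\,d},
\end{align*}
where $d=\langle13\rangle\sqrt{\zeta_1}+\langle23\rangle\sqrt{\zeta_2}$. In our
kinematics $\langle13\rangle=0$, and in terms of a complex angle $w$
\[
\langle12\rangle=-\sqrt{\zeta_1\zeta_2}\,w,\quad
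\langle23\rangle=\sqrt{\zeta_2\zeta_3}\,w,\quad
s_{12}=\zeta_1\zeta_2|w|^2,\quad s_{123}=\zeta_2(\zeta_1+\zeta_3)|w|^2 .
\]
The two amplitudes become rational functions of the $\zeta_i$,
\[
-\frac{\zeta_1^2}{\zeta_1\zeta_2\zeta_3\,w^2}\qquad\mbox{and}\qquad
\frac1{\zeta_1\zeta_3|w|^2}\left[\frac{\zeta_1^2}{\zeta_1+\zeta_3}
-\frac1{1-\zeta_3}\right].
\]
We add the terms with $1\leftrightarrow3$. Apart from the azimuthal phase, the ratio of
the second amplitude to the first is then
\[
-\zeta_2\left[\frac1{\zeta_1+\zeta_3}-\frac1{\zeta_1^2+\zeta_3^2}
\left(\frac1{1-\zeta_1}+\frac1{1-\zeta_3}\right)\right],
\]
which is exactly (\ref{eq:ratio}).

\end{document}
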